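# Bayesian $M$-ary Hypothesis Testing: A Direct Proof that the Meta-Converse and Verdú-Han Bounds are Tight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vazquez-Vilar, Tauste Campo, Guillén i Fàbregas and Martinez showed that the meta-converse and a generalized Verdú-Han bound, once optimized, both equal the minimum error probability of Bayesian $M$-ary hypothesis testing. A proof of their theorem is given that consists of four one-line steps taken from the definitions. It uses no duality, no Neyman-Pearson lemma and no inequality comparing the two bounds. The same steps cover countably many hypotheses and arbitrary observation spaces.

## I. Introduction

Many problems in communication and statistics ask for the identity of one of $M$ hypotheses given a noisy observation. When the hypotheses have a prior distribution, the maximum a posteriori (MAP) test is optimal. Its error probability is often hard to evaluate, and lower bounds are used in its place.

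One family of lower bounds comes from binary hypothesis testing, whose optimal trade-off was found by Neyman and Pearson [1]. Shannon, Gallager and Berlekamp [2] and Blahut [3] followed this route to the sphere-packing bound. Polyanskiy, Poor and Verdú [4] turned it into the meta-converse, which compares the true joint distribution with an auxiliary one. A second family is based on the tail of the information density. It includes the bound of Verdú and Han [5] and its version with an arbitrary output distribution, due to Hayashi and Nagaoka [6].

Vazquez-Vilar, Tauste Campo, Guillén i Fàbregas and Martinez [7], building on [8], proved that both bounds are exact for a suitable auxiliary distribution. Their argument combines Lagrange duality with a lemma derived from the Neyman-Pearson test. Later extensions to quantum states [9] and to list tests [10] contain shorter arguments, which are the closest to the one given here. They rest, respectively, on the Neyman-Pearson lemma and on a variational formula for the optimal binary trade-off. All three proofs obtain the information-spectrum identity by comparing it with the binary-testing one.

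In this work, we show that these intermediate results can all be removed. Both identities follow directly from one property of the optimal auxiliary distribution: a multiple of it lies above the joint distribution everywhere, and touches it at the MAP decisions. The theorem and the optimal distribution are those of [7], and each of our steps has an antecedent in the literature. Our contribution is the reduction of the proof to these steps alone.

Section II fixes the notation for binary tests. Section III states and proves the theorem. Section IV compares the proof with earlier ones and credits its ingredients. The Appendix proves a corollary on the optimal parameters.

## II. Binary Hypothesis Testing

Let $P$ and $Q$ be distributions on a discrete alphabet $\mathcal Z$. On observing $z$, a randomized test $T$ decides for $P$ with probability $T(0|z)\in[0,1]$, and for $Q$ otherwise. Its type-0 and type-1 error probabilities are

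$$
\epsilon_0(P,T)\triangleq 1-\sum_z P(z)T(0|z),\qquad \epsilon_1(Q,T)\triangleq\sum_z Q(z)T(0|z). \tag{1}
$$

The best type-0 error compatible with a type-1 error of at most $\beta$ is

$$
\alpha_\beta(P,Q)\triangleq\inf_{T:\ \epsilon_1(Q,T)\le\beta}\epsilon_0(P,T). \tag{2}
$$

We use nothing about binary testing beyond these definitions.

## III. $M$-ary Hypothesis Testing

Let $(V,Y)$ have joint distribution $P_{VY}$ on $\mathcal V\times\mathcal Y$, where $|\mathcal V|=M$ and $\mathcal Y$ is discrete. Remarks 1 and 2 lift these restrictions. Throughout, $\Pr[\cdot]$ refers to $P_{VY}$. An $M$-ary test is a conditional distribution $P_{\hat V|Y}$, with error probability

$$
\bar\epsilon(P_{\hat V|Y})\triangleq 1-\sum_{v,y}P_{VY}(v,y)P_{\hat V|Y}(v|y). \tag{3}
$$

We write $\bar\epsilon$ for the minimum of (3) over all tests, and define

$$
\mu\triangleq\sum_y\max_v P_{VY}(v,y),\qquad Q_Y^\star(y)\triangleq\frac1\mu\max_v P_{VY}(v,y). \tag{4}
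$$

Here $0<\mu\le1$, and $Q_Y^\star$ is a distribution. For each $y$, let $f(y)$ be any hypothesis that attains the maximum in (4). Then, for all $v$ and $y$,

$$
P_{VY}(v,y)\le\mu\,Q_Y^\star(y),\qquad\text{with equality if } v=f(y). \tag{5}
$$

By (5), the sum in (3) is at most $\mu$, and it equals $\mu$ for the MAP test $\hat V=f(Y)$. This gives the familiar expression

$$
\bar\epsilon=\Pr[V\ne f(Y)]=1-\mu. \tag{6}
$$

**Theorem 1** ([7, Th. 1]). *Let $Q_V$ be uniform on $\mathcal V$. For every $P_{VY}$,*

$$
\bar\epsilon=\max_{Q_Y}\ \alpha_{\frac1M}\bigl(P_{VY},Q_V\times Q_Y\bigr) \tag{7}
$$

*and*

$$
\bar\epsilon=\max_{Q_Y}\ \sup_{\gamma\ge0}\left\{\Pr\left[\frac{P_{VY}(V,Y)}{Q_Y(Y)}\le\gamma\right]-\gamma\right\}. \tag{8}
$$

*Both maxima are attained by $Q_Y^\star$.*

*Proof:* See Section III-B. ∎

The ratio in (8) is taken to be $+\infty$ when $Q_Y(Y)=0$. Since $P_{VY}(V,Y)>0$ almost surely, the event in (8) can be written as $P_{VY}(V,Y)\le\gamma Q_Y(Y)$.

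The proof also identifies all the optimal parameters in (8). The uniqueness of the optimizer was studied by other means in [10, Th. 2].

**Corollary 1.** *The term in braces in (8) equals $\bar\epsilon$ if and only if every $y\in\mathcal Y$ satisfies one of the following:*

1. *$\gamma Q_Y(y)=\max_v P_{VY}(v,y)$;*
2. *$\gamma Q_Y(y)=0$, and $P_{VY}(v,y)>0$ for at most one $v$.*

*In particular, if no observation of positive probability determines $V$, then $(Q_Y^\star,\mu)$ is the only optimal pair $(Q_Y,\gamma)$.*

*Proof:* See the Appendix. ∎

### A. Example

Take $\mathcal V=\{0,1,2\}$ and $\mathcal Y=\{0,1\}$. With rows indexed by $v$ and columns by $y$, let

$$
P_{VY}=\begin{pmatrix}0.4&0.1\\0.1&0.2\\0.1&0.1\end{pmatrix},\qquad\text{so that}\qquad Q_Y^\star=\bigl(\tfrac23,\tfrac13\bigr),\qquad \frac{P_{VY}}{Q_Y^\star}=\begin{pmatrix}0.6&0.3\\0.15&0.6\\0.15&0.3\end{pmatrix}.
$$

Here $f(y)=y$, $\mu=0.6$ and $\bar\epsilon=0.4$. The choice $Q_Y^\star$ brings the largest ratio in every column to the same level, $0.6$. At $\gamma=0.6$ the event in (8) is therefore certain, and the value in braces is $0.4$.

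For the same reason, a binary test with type-1 error at most $\frac13$ can accept a $P_{VY}$-mass of at most $3\cdot0.6\cdot\frac13=0.6$. The test that accepts the pairs $(0,0)$ and $(1,1)$ achieves this, so (7) also gives $0.4$. The general proof follows the same pattern.

### B. Proof of Theorem 1

*Neither expression exceeds $\bar\epsilon$.* Fix $Q_Y$ and $\gamma\ge0$. The binary test $T(0|v,y)=\mathbb 1\{v=f(y)\}$ has type-0 error $\bar\epsilon$ and type-1 error $\sum_y\frac1M Q_Y(y)=\frac1M$. Hence

$$
\alpha_{\frac1M}\bigl(P_{VY},Q_V\times Q_Y\bigr)\le\bar\epsilon. \tag{9}
$$

Separating the cases $V\ne f(Y)$ and $V=f(Y)$ gives

$$
\Pr\bigl[P_{VY}(V,Y)\le\gamma Q_Y(Y)\bigr]\ \le\ \bar\epsilon+\sum_{y:\ P_{VY}(f(y),y)\le\gamma Q_Y(y)}P_{VY}(f(y),y)\ \le\ \bar\epsilon+\gamma. \tag{10}
$$

*Both expressions reach $\bar\epsilon$ at $Q_Y^\star$.* A test $T$ has type-1 error at most $\frac1M$ under $Q_V\times Q_Y^\star$ exactly when $\sum_{v,y}Q_Y^\star(y)T(0|v,y)\le1$. By (5), every such test satisfies

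$$
\epsilon_0(P_{VY},T)\ \ge\ 1-\mu\sum_{v,y}Q_Y^\star(y)T(0|v,y)\ \ge\ 1-\mu=\bar\epsilon. \tag{11}
$$

Again by (5),

$$
\Pr\bigl[P_{VY}(V,Y)\le\mu\,Q_Y^\star(Y)\bigr]-\mu=1-\mu=\bar\epsilon. \tag{12}
$$

Now (9) and (11) prove (7), while (10) and (12) prove (8), in both cases with maximizer $Q_Y^\star$. ∎

The next three remarks recover the extensions of the theorem given in [7].

**Remark 1.** Let $\mathcal V$ be countably infinite. The maximum in (4) is still attained, because $P_{VY}(\cdot,y)$ is summable. Replace $Q_V$ by the counting measure, keeping the definitions (1) and (2), and replace the level $\frac1M$ by $1$. The test used in (9) then has type-1 error $1$, and the constraint used in (11) is unchanged. Thus (7), so modified, and (8) hold with the same proof.

**Remark 2.** Let $\mathcal Y$ be any measurable space, with $\mathcal V$ finite or countable and all tests measurable. Choose versions of the posteriors $P_{V|Y}(v|y)$ that sum to one for every $y$. Let $f(y)$ be the first maximizer of the posterior in a fixed enumeration of $\mathcal V$; this function is measurable. Set

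$$
\mu=\int P_{V|Y}(f(y)|y)\,\mathrm dP_Y(y),\qquad \mathrm dQ_Y^\star(y)=\frac1\mu P_{V|Y}(f(y)|y)\,\mathrm dP_Y(y).
$$

Given $Q_Y$, put $\nu=P_Y+Q_Y$. Read $P_{VY}(v,y)$ as $P_{V|Y}(v|y)\frac{\mathrm dP_Y}{\mathrm d\nu}(y)$, read $Q_Y(y)$ and $Q_Y^\star(y)$ as densities with respect to $\nu$, and read each sum over $y$ as an integral against $\nu$. Then (5), (6) and (9)–(12) hold as written. The objects $f$, $\mu$ and the measure $Q_Y^\star$ do not depend on $\nu$, so the theorem follows. No topology on $\mathcal Y$ or minimax theorem is needed.

**Remark 3.** Fix any test $P_{\hat V|Y}$ and any distribution $Q_{VY}$, and put $\beta=\sum_{v,y}Q_{VY}(v,y)P_{\hat V|Y}(v|y)$. Taking $T(0|v,y)=P_{\hat V|Y}(v|y)$ as in (9), and separating $\hat V\ne V$ from $\hat V=V$ as in (10), gives

$$
\alpha_\beta(P_{VY},Q_{VY})\le\bar\epsilon(P_{\hat V|Y}),\qquad \Pr\bigl[P_{VY}(V,Y)\le\gamma Q_{VY}(V,Y)\bigr]-\gamma\beta\le\bar\epsilon(P_{\hat V|Y}).
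$$

Suppose that $P_{VY}\le c\,Q_{VY}$ everywhere for some constant $c$, with equality wherever $P_{\hat V|Y}(v|y)>0$. Then $\bar\epsilon(P_{\hat V|Y})=1-c\beta$. As in (11) and (12), both bounds are then equalities, the second at $\gamma=c$.

The choice $Q_{VY}=P_{VY}$ gives [7, Th. 2]. For a test that maximizes a positive metric $q(v,y)$, the choice $Q_{VY}(v,y)\propto P_{VY}(v,y)\max_{v'}q(v',y)/q(v,y)$, when normalizable, gives [7, Cor. 1].

## IV. Connection to Previous Proofs

We now compare Section III-B with the earlier proofs known to us. The table lists the auxiliary results on which each one relies.

| Proof | For (7) | For (8) |
|---|---|---|
| [7, Sec. III-B] | Lagrange duality; Sion's theorem for continuous $\mathcal Y$ | (7) and inequality (13) |
| [9], classical case | Neyman-Pearson lemma | (7) and inequality (13) |
| [10], list size one | Variational formula (14) | (9) and formula (14) |
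| This paper | None | None |

*1) The original proof:* In [7], the two sides of (7) are written in Lagrangian form and identified by a change of multipliers. A second argument [7, Remark 3] tunes the randomization of a Neyman-Pearson test to reproduce the errors of the MAP test. Identity (8) is deduced through [7, Lem. 1], which states that

$$
\alpha_\beta(P,Q)\ge P\bigl[P(Z)\le\gamma Q(Z)\bigr]-\gamma\beta \tag{13}
$$

and is proved there from the form of the optimal binary test. Duality can already be avoided within [7], by joining (13) to the first step in the proof of [7, Th. 2]. That route still passes through (13).

Our proof never compares the two bounds. As a result, it does not show that one dominates the other for each fixed $Q_Y$, a consequence of (13) that is not part of Theorem 1.

*2) The quantum extension:* Vazquez-Vilar [9] starts from (9). He then checks that an optimal measurement meets the Neyman-Pearson conditions, using the Holevo-Yuen-Kennedy-Lax conditions, which reduce to (5) in the classical case. The spectrum identity follows from a quantum form of (13). Here (11) replaces the appeal to the Neyman-Pearson lemma, and (10) replaces the passage through (13).

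*3) List tests and related identities:* Asadi Kangarshahi and Guillén i Fàbregas [10] also start from (9). They obtain both identities by quoting

$$
\alpha_\beta(P,Q)=\sup_{\gamma\ge0}\Bigl\{P\bigl[P(Z)\le\gamma Q(Z)\bigr]+\gamma\,Q\bigl[P(Z)>\gamma Q(Z)\bigr]-\gamma\beta\Bigr\} \tag{14}
$$

and evaluating it at $Q_Y^\star$. A proof of the corresponding formula for the inverse trade-off is given in [11]. Elkayam and Feder [12], [13] derive more general meta-converse identities by thresholding a metric at a quantile for each observation, and extend exactness to joint source-channel coding with lists. The results of [9], [10], [12] and [13] reach beyond Theorem 1, and our comparison concerns only that theorem.

*4) Sources of the four steps:* Step (9) is the meta-converse argument of [4]. Step (10) is the argument of Verdú and Han [5, Th. 4], with $Q_Y$ left free as in [6, Lem. 4]. Step (12), including the choice $(Q_Y^\star,\mu)$, is taken from [7].

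Step (11) integrates a pointwise bound on the likelihood ratio. It is all that remains of the Neyman-Pearson argument when no point lies above the threshold. Bounding a success probability by a dominating measure in this way is standard in the study of guessing probability [14], [15] and of maximal leakage [16].

## Appendix: Proof of Corollary 1

The term in braces in (8) equals $\bar\epsilon$ exactly when both inequalities in (10) are equalities. Write $m(y)=P_{VY}(f(y),y)$.

The first inequality is an equality if and only if $P_{VY}(v,y)\le\gamma Q_Y(y)$ for all $y$ and all $v\ne f(y)$. The second is the sum over $y$ of

$$
m(y)\,\mathbb 1\{m(y)\le\gamma Q_Y(y)\}\le\gamma Q_Y(y),
$$

so it is an equality if and only if $\gamma Q_Y(y)\in\{0,m(y)\}$ for all $y$.

At a point with $\gamma Q_Y(y)=m(y)$, the first condition holds automatically. At a point with $\gamma Q_Y(y)=0$, it says that $P_{VY}(v,y)=0$ for all $v\ne f(y)$. These are the two alternatives in the statement.

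If no observation of positive probability determines $V$, the second alternative can occur only where $m(y)=0$. Then $\gamma Q_Y=\mu Q_Y^\star$ everywhere, and summing over $y$ gives $\gamma=\mu$ and $Q_Y=Q_Y^\star$. ∎
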